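\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}{Theorem}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\pa}{\partial}
\newcommand{\Ga}{\Gamma}
\newcommand{\Om}{\Omega}
\renewcommand{\i}{\mathbf{i}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Reverse Time Migration for Extended Obstacles:\\
A Short Proof of the Resolution Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Chen, Chen and Huang on the resolution
of single frequency reverse time migration (RTM) for acoustic obstacles. The sum
over the sources produces a Bessel incident wave, and the sum over the receivers
is the interference term in the energy flux of the resulting field. The theorem
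then follows from conservation of energy, at once for penetrable, sound soft and
impedance obstacles. A further remark on the radiation condition improves the
remainder from first to second order in the inverse radii of the acquisition
circles, and this order is sharp.
\end{abstract}

\section{Introduction}

In this paper we revisit the analysis in \cite{cch} of an algorithm that images
an obstacle from the acoustic waves it scatters, with point sources and
receivers placed on two large circles. The main result of \cite{cch} identifies
the image with an explicit nonnegative function, up to an error that vanishes as
the circles grow.

Let $D\subset\R^2$ be a bounded Lipschitz domain with boundary $\Ga_D$ and outer
unit normal $\nu$, and let $k>0$. An incident wave $f$ is a solution of
$\Delta f+k^2f=0$ near $\bar D$. If the obstacle is penetrable, we put $V=\R^2$,
and the scattered field $w$ solves
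\begin{equation}\label{pen}
\Delta w+k^2n\,w=-k^2(n-1)f\quad\text{in }V,
\end{equation}
where $n\in L^\infty(\R^2)$ is positive and equals $1$ outside $D$. If it is
non-penetrable, we put $V=\R^2\setminus\bar D$ and $n=1$, and $w$ solves
\begin{equation}\label{non}
\Delta w+k^2w=0\ \text{ in }V,\qquad
w+f=0\ \text{ or }\ (\pa_\nu+\i k\eta)(w+f)=0\ \text{ on }\Ga_D,
\end{equation}
where $0\le\eta\in L^\infty(\Ga_D)$. These are the sound soft and the impedance
conditions. In all cases $w$ is radiating:
\begin{equation}\label{rad}
\sqrt r\,(\pa_rw-\i kw)\to0\quad\text{uniformly as }r=|x|\to\infty.
\end{equation}
Solutions are understood weakly, in $H^1(V_R)$ for all large $R$, where
$V_R=V\cap\{|x|<R\}$. As in \cite{cch}, we take as given that each of these
problems has exactly one solution, which we denote by $w=Tf$. This is classical
(for connected $V$), see \cite{ccm,ck,mclean}, and it is the only result on the
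direct problem that we assume.

The RTM method comes from seismic imaging, where it is usually analysed at high
frequency \cite{bcs}. The fixed frequency analysis in \cite{cch} transports both
the source integral and the receiver integral to the obstacle by the
Helmholtz--Kirchhoff identity. It then continues with the Lippmann--Schwinger
equation for penetrable obstacles and with a boundary integral representation
for impedance obstacles, using a separate stability estimate for each, and
concludes with an identity for the Dirichlet-to-Neumann map. The sound soft case
is sketched along the same lines in \cite{ch}, and the approach is extended to
electromagnetic waves in \cite{cch-em}.

A related line of work concerns direct sampling methods. For plane waves and far
field data, Liu \cite{liu} derived the analogous positivity formula from an
identity for the far field operator that expresses conservation of energy, see
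also \cite{kg}. That identity is a form of the optical theorem, whose versions
for general incident fields are well known in physics \cite{csw}. To apply it to
point source data one must still pass from near fields to far fields, for
instance by mixed reciprocity as in \cite{ch}. Harris, Nguyen and Nguyen
\cite{hnn} instead modify the imaging functional and factorize the near field
operator.

Our aim is to show that the theorem of \cite{cch} can be read off directly on
the receiver circle, where the integrand of the imaging functional is, up to a
small error, a term of the energy flux density. One application of Green's first
identity then settles all three types of obstacle. No reciprocity relation, far
field operator, Helmholtz--Kirchhoff identity or integral equation is needed.
The ingredients are not new: the superposition of the sources appears in the
proof of \cite[Theorem 3.2]{cch}, Bessel's integral is the usual tool in direct
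sampling \cite{hnn,liu}, and the flux computation is the one behind the optical
theorem. The contribution is their combination into a single short argument,
together with the sharp order of the remainder.

Section 2 recalls the imaging functional. Section 3 contains the whole proof of
the resolution theorem. Section 4, which is not needed for that proof, sharpens
the error estimate.

\section{The reverse time migration method}

We first fix the setting. Let $\Om\supset D$ be the bounded sampling domain and
let $B$ be an open disc, centred at the origin, that contains $\bar\Om$. Fix any
$R_0$ larger than the radius of $B$. The sources lie on $\Ga_s=\{|x|=R_s\}$ and
the receivers on $\Ga_r=\{|x|=R_r\}$, with $R_s,R_r\ge R_0$. The constants $C$,
and those implied by $O(\cdot)$, may depend on $k$, the obstacle, $B$ and $R_0$,
but not on $R_s$, $R_r$ or the sampling point $z\in\Om$.

Let $G(x,y)=\frac{\i}{4}H_0^{(1)}(k|x-y|)$ be the fundamental solution. The data
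are the values on $\Ga_r$ of the scattered fields $u^s(\cdot,x_s)=TG(\cdot,x_s)$,
$x_s\in\Ga_s$. The RTM method back-propagates the conjugated data and correlates
the result with the incident wave. Its imaging functional in \cite{cch} is
\begin{equation}\label{I}
\hat I(z)=-k^2\Im\int_{\Ga_r}\int_{\Ga_s}G(z,x_s)G(z,x_r)
\overline{u^s(x_r,x_s)}\,ds(x_s)\,ds(x_r),\qquad z\in\Om.
\end{equation}

We use two standard facts about $G$, see \cite{ck,nist}. With $\hat x=x/r$,
uniformly for $y\in B$ and $r=|x|\ge R_0$,
\begin{equation}\label{G}
G(x,y)=\frac{e^{\i kr}}{\sqrt r}
\Big\{\frac{e^{\i\pi/4}}{\sqrt{8\pi k}}\,e^{-\i k\hat x\cdot y}+O(r^{-1})\Big\},
\qquad \pa_rG-\i kG=O(r^{-3/2}).
\end{equation}
The second fact is Bessel's integral over the unit circle $S^1$:
\begin{equation}\label{J}
\Im G(x,z)=\frac14J_0(k|x-z|)=\frac1{8\pi}\int_{S^1}e^{\i k\hat y\cdot(z-x)}\,d\hat y.
\end{equation}

\section{The resolution analysis}

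We begin by noting that scattered fields inherit \eqref{G}, uniformly in the
incident wave. This is routine, but we derive it from unique solvability so that
no stability estimate has to be quoted. Let $X$ be the Banach space of bounded
solutions of $\Delta f+k^2f=0$ in $B$, with the supremum norm $\|f\|$.

\begin{lem}\label{lem}
For $f\in X$, the field $w=Tf$ is given outside $B$ by
$w=G*q:=\int_BG(\cdot,y)q(y)\,dy$, where $\|q\|_{L^2(B)}\le C\|f\|$. Hence, by
\eqref{G}, it has a far field pattern $w_\infty$ with $|w_\infty|\le C\|f\|$,
and for $r\ge R_0$
\begin{equation}\label{w}
w=\frac{e^{\i kr}}{\sqrt r}\big\{w_\infty(\hat x)+O(\|f\|\,r^{-1})\big\},
\qquad \pa_rw-\i kw=O(\|f\|\,r^{-3/2}).
\end{equation}
\end{lem}

\begin{proof}
Choose a smooth $\chi$ that vanishes near $\bar D$ and equals $1$ outside a
compact subset of $B$. Then $\chi w$ is the radiating solution in $\R^2$ of
$(\Delta+k^2)(\chi w)=-q$, where $q=-2\nabla\chi\cdot\nabla w-w\Delta\chi$. So
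$\chi w=G*q$ and $\|q\|_{L^2(B)}\le C\|w\|_{H^1(V\cap B)}$.

It remains to see that $T:X\to H^1(V\cap B)$ is bounded, for which we use the
closed graph theorem. Let $f_j\to0$ in $X$, hence in $C^1$ near $\bar D$, and let
$w_j=Tf_j$ converge in $H^1(V\cap B)$. The corresponding $q_j$ converge in
$L^2(B)$, so $w_j=(1-\chi)w_j+G*q_j$ converges in every $H^1(V_R)$ to a radiating
function. This limit solves the scattering problem with $f=0$, and it vanishes by
uniqueness.
\end{proof}

The following statement comprises Theorems 3.1, 3.2 and 3.3 of \cite{cch}.

\begin{thm}\label{main}
For $z\in\Om$, let $\psi(\cdot,z)$ be the radiating solution of \eqref{pen} or
\eqref{non} with $f=\Im G(\cdot,z)$. Put
\[
A(z)=k\int_{\Ga_D}\eta(\xi)\,|\psi(\xi,z)+\Im G(\xi,z)|^2\,ds(\xi)
\]
for an impedance obstacle, and $A(z)=0$ for a penetrable or sound soft obstacle.
Then
\[
\hat I(z)=k\int_{S^1}|\psi_\infty(\hat x,z)|^2\,d\hat x+A(z)+w_{\hat I}(z),
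\qquad \|w_{\hat I}\|_{L^\infty(\Om)}\le C(R_s^{-1}+R_r^{-1}).
\]
\end{thm}

\begin{proof}
Write $g=G(\cdot,z)$ and $\phi=\Im g$. Then $\psi=T\phi$ and $\|\phi\|\le1/4$,
so \eqref{w} holds for $\psi$ uniformly in $z$.

\medskip\noindent
$1^\circ$ \emph{The sources.} Superpose the point sources with weight $k\bar g$.
By the symmetry of $G$, \eqref{G} and \eqref{J}, the resulting incident wave
satisfies, uniformly for $x\in B$,
\begin{equation}\label{src}
f(x):=k\int_{\Ga_s}G(x,y)\overline{g(y)}\,ds(y)
=\frac1{8\pi}\int_{S^1}e^{\i k\hat y\cdot(z-x)}\,d\hat y+O(R_s^{-1})
=\phi(x)+O(R_s^{-1}).
\end{equation}
By Lemma \ref{lem}, $h\mapsto Th(x_r)$ is a linear functional on $X$ of norm
$O(R_r^{-1/2})$. It therefore commutes with the integral defining $f$, which
gives $Tf(x_r)=k\int_{\Ga_s}u^s(x_r,y)\overline{g(y)}\,ds(y)$. Conjugating the
integrand in \eqref{I}, and using $g=O(R_r^{-1/2})$ on $\Ga_r$, we find
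\begin{equation}\label{one}
\hat I(z)=k\Im\int_{\Ga_r}(Tf)\,\bar g\,ds
=k\Im\int_{\Ga_r}\psi\,\bar g\,ds+O(\|f-\phi\|).
\end{equation}

\medskip\noindent
$2^\circ$ \emph{The receivers.} The total field $U=\psi+\Im g$ solves
$\Delta U+k^2nU=0$ in $V$, with the homogeneous boundary condition if the
obstacle is non-penetrable. Green's first identity gives
\begin{equation}\label{green}
\int_{\Ga_r}\bar U\,\pa_rU\,ds
=\int_{V_{R_r}}\big(|\nabla U|^2-k^2n|U|^2\big)\,dx-\i A(z),
\end{equation}
and the volume integral is real. On the other hand, \eqref{G} and \eqref{w} show
that $\pa_rU=k(\i\psi+\Re g)+O(r^{-3/2})$ and $U=O(r^{-1/2})$. Thus, pointwise on
$\Ga_r$,
\[
\Im(\bar U\,\pa_rU)
=k\Im\big[(\bar\psi+\Im g)(\i\psi+\Re g)\big]+O(R_r^{-2})
=k|\psi|^2-k\Im(\psi\bar g)+O(R_r^{-2}).
\]
By \eqref{green}, the left side integrates to $-A(z)$ over $\Ga_r$. Since
$\int_{\Ga_r}|\psi|^2ds=\int_{S^1}|\psi_\infty|^2d\hat x+O(R_r^{-1})$ by
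\eqref{w}, we obtain
\begin{equation}\label{two}
k\Im\int_{\Ga_r}\psi\,\bar g\,ds
=k\int_{S^1}|\psi_\infty|^2\,d\hat x+A(z)+O(R_r^{-1}).
\end{equation}
Inserting \eqref{src} and \eqref{two} into \eqref{one} proves the theorem.
\end{proof}

We remark that the main term
\[
E(z):=k\int_{S^1}|\psi_\infty(\hat x,z)|^2\,d\hat x+A(z)
\]
is the scattered power plus the absorbed power for a Bessel wave focused at $z$.
This explains its sign. Estimate \eqref{src} is the part of
\cite[Lemma 3.2]{cch} that concerns function values; the gradient estimate proved
there is not needed.

The gap between $\Om$ and the circles, which is implicit in the proof of that
lemma, is only a convenience here. Suppose merely that $\bar D\subset B$ and
$\Om$ is bounded. Then \eqref{G} holds for $g$ when $r$ exceeds some fixed $R_1$.
For a radius in $[R_0,R_1]$, the corresponding estimates in
\eqref{src}, \eqref{one} and \eqref{two} need only a uniform bound for the
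integral of $|g|$ over that circle. Such a bound holds because the singularity of
$g$ is logarithmic. So the theorem remains true when $\Om$ reaches the circles.

\section{The order of the remainder}

We now keep one more term in the radiation condition, as in the absorbing
boundary condition of Bayliss and Turkel \cite{bt}. Its coefficient is real, and
for this reason it cancels. The setting is that of section 2.

\begin{thm}
In Theorem \ref{main} one has
$\|w_{\hat I}\|_{L^\infty(\Om)}\le C(R_s^{-2}+R_r^{-2})$. The exponent $2$ cannot
be increased.
\end{thm}

\begin{proof}
Hankel's expansions \cite[\S10.17]{nist} give
$(H_0^{(1)})'(t)=(\i-\frac1{2t})H_0^{(1)}(t)+O(t^{-5/2})$. Also
$|x-y|=r+O(1)$ and $\pa_r|x-y|=1+O(r^{-2})$ for $y\in B$. Hence
\[
\pa_ra=\Big(\i k-\frac1{2r}\Big)a+O(r^{-5/2}),\qquad r\ge R_0,
\]
uniformly for $a=G(\cdot,y)$ with $y\in B$, and then by Lemma \ref{lem} for
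$a=\psi$. As $g$ is one of these functions,
$\bar g\,\pa_ra-a\,\pa_r\bar g=2\i k\,a\bar g+O(r^{-3})$. By Green's second
identity, the integral of the left side over $\{|x|=R\}$ does not depend on
$R\ge R_0$. Therefore
\[
P_a(R):=k\int_{|x|=R}a\,\bar g\,ds=P_a(\infty)+O(R^{-2}).
\]
The limits are known from \eqref{src} and \eqref{two}: $P_a(\infty)=\phi(y)$ for
$a=G(\cdot,y)$, and $\Im P_\psi(\infty)=E(z)$. So the errors in these two formulas
are $O(R_s^{-2})$ and $O(R_r^{-2})$, and the estimate follows from \eqref{one}.

For the sharpness, suppose $0\in\Om$ and take $z=0$, so that
$g=\frac{\i}{4}H_0^{(1)}(kr)$ is radial. The angular mean of $a$ is a radial
radiating solution, hence a multiple of $H_0^{(1)}(kr)$. It follows that
$P_a(R)=\mu(kR)P_a(\infty)$, where by \cite[\S10.18]{nist}
\[
\mu(t):=\frac{\pi t}{2}\,|H_0^{(1)}(t)|^2=1-\frac1{8t^2}+O(t^{-4}).
\]
Thus $f=\mu(kR_s)\phi$, and the first equality in \eqref{one} yields the exact
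formula
\[
\hat I(0)=\mu(kR_s)\,\mu(kR_r)\,E(0).
\]
The remainder at $z=0$ is therefore of exact order $R_s^{-2}+R_r^{-2}$ whenever
$E(0)\ne0$. This occurs for the sound soft disc $\{|x|<b\}$ with $J_0(kb)\neq0$,
for which $\psi=-\frac14J_0(kb)H_0^{(1)}(kr)/H_0^{(1)}(kb)$ and
$E(0)=\frac14J_0(kb)^2/|H_0^{(1)}(kb)|^2$.
\end{proof}

\end{document}
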